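# Phase diagram of attractive $p$-orbital fermions on optical lattices at all couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study half-filled $p_x,p_y$ fermions on the square lattice with on-site attraction $U$, nearest-neighbor repulsion $V$ and tunneling anisotropy $\alpha$. A mean field treatment of a strong coupling spin model predicted a paramagnet, a checkerboard and a canted phase. We work with the particle Hamiltonian itself and prove two theorems, valid at every coupling strength and every temperature, including zero. First, there is no canted phase and no pair condensate unless $V=0$ and $\alpha=\pm1$. Second, for $V>0$ every pure periodic phase has one of at most two one-particle density matrices, which describe either a uniform state or the two checkerboards. This excludes bond order, stripes, orbital order, and coexistence of the ordered and disordered phases.

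## I. Introduction

Once the $s$ band of an optical lattice is filled, polarized fermions occupy degenerate $p$ orbitals. Each orbital tunnels mainly along its own axis, so the gas realizes a Hubbard model with spin-dependent hopping [2]. An attraction binds the atoms into pairs, which can crystallize, condense, or do both.

De Silva [1] mapped the strongly attractive, half-filled system to an XXZ model with a plaquette term. Mean field and spin-wave theory gave paramagnetic (PM), antiferromagnetic (AFM) and canted (C-AFM) phases. In particle language the AFM is a checkerboard. The in-plane moment of the C-AFM is a pair amplitude, so that phase is a supersolid.

For $V=0$, quantum Monte Carlo calculations find Ising order [3]. The rigorous results known to us are more limited.

- Pirogov–Sinai theory gives checkerboard order at low temperature when the tunneling is much smaller than $V$ [4].
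- In two dimensions, pair order is absent at positive temperature [5]. This says nothing about ground states.
- At $V=0$, $\alpha=1$ and large $U$, the ground state does have pair order. This was recently proved by Mishra and Senthilkumar [6, Corollary 1.8], using Ref. [7].
- Fauseweh [8] excluded superconducting ground states of the half-filled *repulsive* Hubbard model. Our on-site pair corresponds to transverse Néel order of that model, which his theorem does not exclude.

In this paper we determine which orders can occur, with no small parameter. We show that any repulsion $V>0$, or any anisotropy, destroys the condensate of Ref. [6]. For $V>0$ we also show that the checkerboard is the only order with a one-particle order parameter. Similar uniqueness theorems for the classical Ising model [9] rest on monotonicity properties that are not available for these fermions. We use instead a stability property of the Lee–Yang theorem.

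Section II defines the model and states the results. Sections III and IV prove them. Section V discusses experiments, and Section VI gives the conclusions and the questions left open.

## II. Model and Results

A *mode* is a pair $a=(x,\sigma)$ of a site and an orbital, with $\uparrow=p_x$ and $\downarrow=p_y$. On an even $L\times L$ torus with $N=L^2$ sites,

$$
H=K-U\sum_x(n_{x\uparrow}-\tfrac12)(n_{x\downarrow}-\tfrac12)+V\sum_{\langle xy\rangle}(n_x-1)(n_y-1), \tag{1}
$$

where $K=-\sum_{\langle xy\rangle,\sigma}t_\sigma^{xy}(c^\dagger_{x\sigma}c_{y\sigma}+\text{h.c.})$. The amplitude is $t$ along the axis of the orbital and $\alpha t$ across it. We take $t,U>0$, $V\ge0$ and $\alpha$ real. This is the particle Hamiltonian of Ref. [1] at the particle–hole symmetric chemical potential.

Put $\epsilon_a=\epsilon_x=(-1)^{x_1+x_2}$ and $m_a=\epsilon_a(2n_a-1)$. Then

$$
H=K-\sum_{e=\{a,b\}}J_e\,m_am_b, \tag{2}
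$$

with $J_e=U/4$ for the two modes of one site and $J_e=V/4$ for modes on neighboring sites. We call the pairs with $J_e>0$ *edges*.

Fix a temperature $T=1/\beta\ge0$. Let $F(\rho)=\rho(H)-TS(\rho)$, with minimum $F_{\min}$. An *equilibrium state* will mean an infinite-volume state that is invariant under $\ell\mathbb Z^2$ for some even $\ell$ and minimizes the free energy per site. We use two standard facts [10].

1. Equilibrium states are even and decompose into ergodic equilibrium states, the pure periodic phases. In these, spatial averages of even observables converge in mean square to constants.
2. Let $X$ be an even, periodic, finite-range Hermitian interaction, with expectation $\omega[X]$ per site. Let $-p(X)$ be the minimal free energy per site of $H-X$. The right derivative of $p(\eta X)$ at $\eta=0$ is $\max_\omega\omega[X]$, taken over equilibrium states. An ergodic state attains the maximum.

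The checkerboard order parameter is $m(\omega)=\omega[\mathcal M]$, where $\mathcal M=\frac12\sum_am_a$. We write $m^*=\max_\omega m(\omega)\ge0$. A subscript $x$ on an operator denotes its translate.

**Theorem 1.** *Suppose that $V>0$ or $\alpha^2\ne1$. For every $T\ge0$:*

*(a) Every equilibrium state is invariant under time reversal and under independent phase rotations of the two orbitals.*

*(b) In an ergodic equilibrium state, the numbers $\omega(m_a)$ are all $\ge0$ or all $\le0$.*

*(c) Let $b$ be a finite linear combination of pairs $c_ac_{a'}$, and let $b(q)=\sum_xe^{-iq\cdot x}b_x$. If $F(\rho_L)=F_{\min}+o(N)$, as for Gibbs or ground states, then*

$$
\lim_{L\to\infty}\ \max_q\ N^{-2}\rho_L\big(b(q)^\dagger b(q)\big)=0 .
$$

The hypothesis is sharp. For $V=0$, $\alpha=1$ and large $U$, part (c) fails at $T=0$ [6]. The case $\alpha=-1$ is gauge equivalent to $\alpha=1$.

**Theorem 2.** *Suppose that $V>0$. For every $T\ge0$, each ergodic equilibrium state has $m(\omega)=\pm m^*$. All equilibrium states with $m(\omega)=m^*$ have the same one-particle density matrix $\omega(c_a^\dagger c_b)$.*

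The states with $m=-m^*$ are the particle–hole images of these. The common density matrix inherits every symmetry of $H$ that preserves $\mathcal M$. These include even translations, odd translations combined with particle–hole conjugation, and a quarter turn combined with orbital exchange. Hence every pure periodic phase has

$$
\omega(n_{x\sigma})=\tfrac12(1\pm m^*\epsilon_x), \tag{3}
$$

and its bond kinetic energies have the full symmetry of the lattice. The phase is PM when $m^*=0$ and AFM when $m^*>0$.

## III. Reflection Positivity for the Particle Hamiltonian

We first show that every state of nearly minimal free energy is reflection positive, including symmetry-broken states. The starting point is Majorana reflection positivity [11]. The final estimate is a form of Gaussian domination [12]. The closest earlier argument is that of Ref. [8], which propagates Lieb's spin reflection positivity [13] in low-energy states.

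### A. The partition function as a norm

Write $c_a=\frac12(\gamma_a+i\bar\gamma_a)$ on even sites and $c_a=\frac12(\bar\gamma_a+i\gamma_a)$ on odd sites. Let $\theta$ be the antilinear automorphism exchanging $\gamma_a$ and $\bar\gamma_a$. Since $\theta(c_a)=-ic_a$, it is time reversal combined with a phase rotation. We have

$$
m_a=i\gamma_a\bar\gamma_a,\qquad K=K_0+\theta(K_0),\qquad m_am_b=L_e\,\theta(L_e),
$$

where $L_e=i\gamma_a\gamma_b$ and $K_0=-\frac i2\sum t^{xy}_\sigma\gamma_{x\sigma}\gamma_{y\sigma}$ with $x$ even.

Let $\mathcal E$ be the algebra of even polynomials in the $\gamma_a$. It commutes with $\theta(\mathcal E)$, and the normalized trace obeys $\operatorname{tr}A\theta(B)=\operatorname{tr}A\;\overline{\operatorname{tr}B}$.

An *event* is a pair $(e,s)$ of an edge and a time in $[0,\beta]$. Let $\nu$ be the unnormalized Poisson measure on finite sets $S$ of events, with intensity $J_e\,ds$. For a list $\mathbf A$ of *insertions* $(A_i,s_i)$, with $A_i\in\mathcal E$, define

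$$
\Phi_{\mathbf A}(S)=\operatorname{tr}\Big[e^{-\beta K_0}\,\mathcal T\prod_{(e,s)\in S}L_e(s)\prod_iA_i(s_i)\Big],\qquad A(s)=e^{sK_0}Ae^{-sK_0},
$$

where $\mathcal T$ orders the times. By the Dyson expansion, the inner product $\langle\Phi_{\mathbf B},\Phi_{\mathbf A}\rangle$ in $L^2(\nu)$ is the trace of $e^{-\beta H}$ with the $A_i$ and the $\theta(B_j)$ inserted at their imaginary times. Hölder's inequality gives

$$
\|\Phi_{\mathbf A}\|^2\le Z\prod_i\|A_i\|^2,\qquad Z=\operatorname{tr}e^{-\beta H}. \tag{4}
$$

A *window* $w$ is a finite set of modes times a time interval. The space $L^2(\nu)$ factorizes over the events inside and outside $w$. For a set $v$ of events, let $|v|$ be its total intensity and $\chi_v$ the indicator that $S$ meets $v$.

An *elementary operation* in $w$ has three steps:

1. Insert operators $A_i$ inside $w$.
2. Optionally multiply by one indicator $\chi_v$, with $v\subset w$.
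3. Apply a bounded operator $R$ acting on the events in $w$.

Its *cost* is $\|R\|\,|v|^{1/2}\prod\|A_i\|$, omitting $|v|^{1/2}$ if there is no indicator. An *operation* is a sum or integral of elementary ones, and costs add.

For operations $g_1,\dots,g_n$ in disjoint windows, we make all insertions first. Then

$$
\|\Phi_{g_1,\dots,g_n}\|\le Z^{1/2}\prod_j\operatorname{cost}(g_j). \tag{5}
$$

To see this, bound each $\chi_v$ by the number of events in $v$. Integrating that number against $\nu$ inserts one extra $L_e$, integrated over $v$, and Eq. (4) applies.

We write $g\sim g'$ if two operations give the same vector whatever is inserted outside their window. This relation persists in the presence of operations in disjoint windows, since those act on other tensor factors.

### B. Replacing insertions by operators on the events

Call $A\in\mathcal E$ *recordable* if the following holds for some finite set of modes. For all $s,\varepsilon>0$, in the window formed by that set and $[0,s]$, there are a bounded operator $\hat A$ on the events and an operation $r$ with

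$$
(A,0)\sim\hat A+r,\qquad \operatorname{cost}(r)\le\varepsilon .
$$

Both must be independent of $L$ and $\beta$.

**Lemma 1.** *If $V>0$ or $\alpha^2\neq1$, every $A\in\mathcal E$ is recordable.*

*Proof.* Let $v$ consist of the events in $[0,s]$ whose edges meet the support of $A$ or of $[K_0,A]$. If $S$ avoids $v$, then $A$ commutes with everything it passes as its insertion time varies. Therefore

$$
(1-\chi_v)\big[(A,s)-(A,0)\big]\sim(1-\chi_v)\int_0^s([K_0,A],u)\,du . \tag{6}
$$

Since $|v|=O(s)$, it follows that

$$
(A,s)\sim(A,0)+O(\sqrt s),\qquad (A,0)\sim\frac{1-\chi_v}{s}\int_0^s(A,u)\,du+O(\sqrt s), \tag{7}
$$

where $O(\sqrt s)$ denotes an operation of that cost. We may take $s$ as small as we like.

*The $L_e$ are recordable.* For $A=L_e$, the main term in the second relation is the operator

$$
\Phi(S)\mapsto s^{-1}(1-\chi_v(S))\int_0^s\Phi(S\cup\{(e,u)\})\,du .
$$

By the Schwarz inequality its norm is at most $(sJ_e)^{-1/2}$.

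*Products are recordable.* Replace $(AB,0)$ by $(A,s)(B,0)$, at cost $O(\sqrt s)$. Record $A$ in $[s,2s]$. Then record $B$ in $[0,s/2]$, with an error small compared with $1/\|\hat A\|$.

*If $A$ is recordable, so is $[K_0,A]$.* By Eqs. (6) and (7), with $v$ enlarged if necessary,

$$
([K_0,A],0)\sim s^{-1}(1-\chi_v)\big[(A,s)-(A,0)\big]+O(\sqrt s).
$$

Record each of the two insertions of $A$ with error $\varepsilon s$.

The recordable operators thus form an algebra that contains every $L_e$ and is stable under $[K_0,\cdot\,]$. If $V>0$, the edges connect all modes, so the $L_e$ already generate $\mathcal E$.

If $V=0$, let $L_x=i\gamma_{x\uparrow}\gamma_{x\downarrow}$. On a bond $xy$, let $g_\sigma=i\gamma_{x\sigma}\gamma_{y\sigma}$. Then $L_xL_y=-g_\uparrow g_\downarrow$, and $[[K_0,L_x],L_y]$ is a nonzero multiple of $(t_\uparrow g_\uparrow+t_\downarrow g_\downarrow)L_xL_y$. So the algebra contains both

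$$
t_\uparrow g_\uparrow+t_\downarrow g_\downarrow\qquad\text{and}\qquad t_\uparrow g_\downarrow+t_\downarrow g_\uparrow .
$$

Since $t_\uparrow^2\ne t_\downarrow^2$, it contains $g_\uparrow$ and $g_\downarrow$. Together with the $L_x$, these generate $\mathcal E$. ∎

**Lemma 2.** *Assume the same, and let $F(\rho_L)=F_{\min}+o(N)$. For every $A\in\mathcal E$,*

$$
\frac1N\sum_{x\in2\mathbb Z^2}\operatorname{dist}\Big(\rho_L\big(A_x\theta(A_x)\big),\,[0,\infty)\Big)\longrightarrow0 .
$$

*Proof.* Take $\|A\|\le1$ and $\zeta\in\{-1,i,-i\}$, and put

$$
X=\tfrac12\big(\zeta A\theta(A)+\bar\zeta A^\dagger\theta(A^\dagger)\big).
$$

Let $s_0=\beta$ if $T>0$, and $s_0=1$ if $T=0$. Record $A$ and $B=A^\dagger$ in $[0,s_0/2]$ with error $\varepsilon\le1$. Let $I$ be any set of sites in $2\mathbb Z^2$ whose translated windows are disjoint. Put $G=\prod_{x\in I}(1+\eta X_x)$, with $0<\eta\le\frac12$.

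Expand $\operatorname{tr}(e^{-s_0H}G)^k$ as a sum of inner products at inverse temperature $ks_0$. A factor $A\theta(A)$ inserts $A$ into both vectors, which we denote by $(A|A)$. In each of the $k|I|$ windows, substitute

$$
(A|A)=(\hat A|\hat A)+(r|A)+(A|r)-(r|r),
$$

and likewise for $B$. The main terms combine with the identity into one operator $1+\eta\hat X$, where

$$
\hat X=\tfrac12\big(\zeta\hat A^\dagger\hat A+\bar\zeta\hat B^\dagger\hat B\big).
$$

Since $\hat X+\hat X^\dagger\le0$, we have $\|1+\eta\hat X\|\le1+C_\varepsilon\eta^2$. The other terms have total cost at most $3\eta\varepsilon$. By Eq. (5),

$$
\operatorname{tr}(e^{-s_0H}G)^k\le e^{k|I|\Delta}\operatorname{tr}e^{-ks_0H},\qquad\Delta=3\eta\varepsilon+C_\varepsilon\eta^2 .
$$

For $T>0$, take $k=1$ and use the Golden–Thompson inequality. For $T=0$, let $k\to\infty$ and use Segal's inequality $\|e^{P+Q}\|\le\|e^{P/2}e^Qe^{P/2}\|$. In both cases the variational principle gives

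$$
\rho_L(\log G)\le s_0\big(F(\rho_L)-F_{\min}\big)+|I|\Delta .
$$

Also $\log(1+\eta X)\ge\eta X-\eta^2$. Split the sites with $\rho_L(X_x)>0$ into boundedly many such sets $I$. Divide by $N\eta$, and let $L\to\infty$, then $\eta\to0$, then $\varepsilon\to0$. The positive part of $\operatorname{Re}\,\zeta\rho_L(A_x\theta(A_x))$ then has vanishing average for each of the three values of $\zeta$. ∎

### C. Proof of Theorem 1

For (a) and (b) it suffices to consider an ergodic state $\omega$. Applying Lemma 2 to its restrictions to large boxes gives

$$
\omega(A\theta(A))\ge0\qquad(A\in\mathcal E). \tag{8}
$$

For odd polynomials $A,B$ in the $\gamma_a$ with disjoint supports,

$$
AB\,\theta(AB)=\big(iA\theta(A)\big)\big(iB\theta(B)\big). \tag{9}
$$

Put $\phi(A)=\omega(iA\theta(A))$. Averaging Eq. (9) over translates of $B$ gives $\phi(A)\phi(B)\ge0$ for all odd $A,B$. Thus $\phi$ is real and of one sign. Since $\phi(\gamma_a)=\omega(m_a)$, this proves (b).

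By polarization, the forms $\omega(A\theta(B))$ on even polynomials and $\omega(iA\theta(B))$ on odd polynomials are Hermitian. Equivalently, $\omega(\theta(O))=\overline{\omega(O)}$ for every even observable $O$.

Let $g$ be a phase rotation of the two orbitals. The same identity holds for the ergodic equilibrium state $\omega\circ g$. Since $\theta g=g^{-1}\theta$, we obtain $\omega\circ g^2=\omega$. Every phase rotation is a square, so $\omega$ is invariant under all of them, and hence under time reversal. This proves (a).

For (c), the triangle inequality lets us take $b=c_ac_{a'}$ and sum only over $x\in2\mathbb Z^2$. If (c) fails, a subsequence of the translation-averaged states converges to an equilibrium state in which the spectral measure of $b$ has an atom at some $q$. Some ergodic component $\omega$ has such an atom too. By (a), so does the spectral measure of $O=b+b^\dagger$.

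In the GNS representation of $\omega$, the averages of $e^{-iq\cdot x}O_x$ then converge to a central element $\hat O\neq0$, with $\omega(\hat O)=0$. For small $\kappa>0$, define the states

$$
\omega_\pm=\omega\big((1\pm\kappa(\hat O+\hat O^\dagger))\,\cdot\,\big).
$$

Their mean is $\omega$. Mixing two states gains at most $\log2$ in entropy, so Lemma 2 applies to $\omega_+$. Moreover,

$$
\omega_+(O_x)=2\kappa\,\omega(\hat O^\dagger\hat O)\cos(q\cdot x), \tag{10}
$$

whose modulus has a positive spatial average. We obtain a contradiction in each of two cases.

*Opposite sublattices.* Here $O=\pm\frac12(D-\theta(D))$ with $D=i\gamma_a\gamma_{a'}$. Lemma 2 with $A=1+iD$ says that $|\omega_+(O_x)|$ has zero average, contradicting Eq. (10).

*The same sublattice.* Put $u=m_a+m_{a'}$. For $A=\gamma_a\pm i\gamma_{a'}$, the two operators $iA\theta(A)$ are $u+2iO$ and $u-2iO$.

If $\omega(u)=0$, then Eqs. (8) and (9) give $4|\omega(OO_y)|\le\omega(uu_y)$ for all large $y$. The right side has zero average, so $O$ has no spectral atom.

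If $\omega(u)\ne0$, Lemma 2 and Eq. (9) show that $|\omega_+(O_xu_{x+y})|$ has zero average over $x$, for each large fixed $y$. Averages of $u_{x+y}$ over $y$ converge in mean square to $\omega(u)$. The convergence is uniform in $x$, and it also holds in $\omega_+\le2\omega$. Again $|\omega_+(O_x)|$ has zero average, contradicting Eq. (10). ∎

## IV. A Lee–Yang Theory for the Particle Hamiltonian

From now on $V>0$. The edges then connect all modes, and every hopping bond is an edge. Connectedness of a set of modes refers to these edges.

A Lee–Yang theorem for interacting fermions was proved in Ref. [14]. We need more: the absence of zeros must survive, to leading order, perturbations of either sign. This will allow us to penalize the order parameter. The device of fixing one spin in Lemma 3 comes from Ruelle's work on classical Lee–Yang polynomials [15].

### A. Gates that preserve the absence of zeros

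For a matrix $Y$ on the modes, with $\epsilon$ the diagonal sign matrix, set

$$
\Gamma(Y)=\exp\sum_{ab}(\epsilon Y)_{ab}\big(c_a^\dagger c_b-\tfrac12\delta_{ab}\big).
$$

Call $\Gamma(Y)$ a *field* if $\operatorname{Re}Y=(Y+Y^\dagger)/2\ge0$, and a *strict* field if $\operatorname{Re}Y>0$. For example, $e^{-sK}$ is a field for real $s$, and $e^{hm_a}$ is a field for $\operatorname{Re}h\ge0$.

The strict fields span all number-conserving operators, because the exterior powers are inequivalent irreducible representations of the general linear group.

Call a number-conserving operator $W$ *stable* if $\operatorname{Tr}[\Gamma(Y)W]\ne0$ for all strict fields. By Hurwitz's theorem and the spanning property, a nonzero limit of stable operators is stable.

Every product of fields is stable. Indeed, a field has a one-particle matrix $g=e^{\epsilon Y}$ with $g^\dagger\epsilon g\ge\epsilon$, and the inequality is strict for a strict field. A product containing a strict field therefore has no eigenvalue $-1$. Its Fock-space trace is a nonzero multiple of $\det(1+g)$.

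Let $\mathcal C$ be the antilinear automorphism $c_a\mapsto\epsilon_ac_a^\dagger$. It fixes $H$, reverses $m_a$, conjugates traces, and maps $\Gamma(Y)$ to $\Gamma(-Y^\dagger)$. A *gate* is an invertible, number-conserving, $\mathcal C$-invariant operator. A set of gates is *Lee–Yang* if all products of its members and of fields are stable.

**Lemma 3.** *There are constants $c_n>0$ with the following property. Let $A$ be a connected set of $n$ modes, and let $D_A=\sum m_am_b$ over a spanning tree of $A$. The gates*

$$
W=e^{\delta D_A}+B,\qquad 0<\delta\le1,\qquad\|B\|\le c_n\delta^{\,n-1},
$$

*with $B$ supported in $A$, number-conserving and $\mathcal C$-invariant, together form a Lee–Yang set.*

*Proof.* We add one gate at a time to a Lee–Yang set. We first add the Ising gates, which have $n=2$ and $B=0$, and then the others. The argument uses previously added Ising gates only when $n>2$.

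Induct on the number of factors $W$ in a product. By taking limits we may assume that all its fields are strict. Single out one factor $W$, and write the trace as $f(W)$. The linear functional $f$ depends on the matrices $Y_j$ of the fields.

Let $\pi_a^\pm=(1\pm m_a)/2$ and $\pi_A=\prod_{a\in A}\pi_a^+$. The projector $\pi_a^+$ is a limit of multiples of fields. By induction, $f$ is nonzero on every nonzero product of earlier gates, fields and such projectors.

First, for number-conserving $B'$ supported in $A$,

$$
|f(B')|\le C_n\|B'\|\,|f(\pi_A)| . \tag{11}
$$

To prove this, consider the norm-one functionals on these operators that do not vanish on the family

$$
\Gamma(Y)\prod_{a\in A}(\pi_a^++z_a\pi_a^-),\qquad |z_a|<1,\quad \operatorname{Re}Y>0,
$$

where $Y$ is a matrix on $A$. By Hurwitz's theorem and the spanning property, these functionals form a compact set. None vanishes on $\pi_A$, since the family contains a multiple of it. This gives Eq. (11).

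Next, fix a root $a\in A$. We claim that

$$
|f(e^{\delta D_A}\pi_a^+)|\ge(2\sinh\delta)^{n-1}|f(\pi_A)| . \tag{12}
$$

Grow a subtree $A'$ from the root, adding a mode $b$ adjacent to $a'\in A'$. Put $Q=e^{\delta(D_A-m_{a'}m_b)}\pi_{A'}$. Since $f(Q(\pi_b^++z\pi_b^-))\neq0$ for $|z|<1$, we have $|f(Q\pi_b^-)|\le|f(Q\pi_b^+)|$. Hence

$$
|f(e^{\delta D_A}\pi_{A'})|=\big|e^{\delta}f(Q\pi_b^+)+e^{-\delta}f(Q\pi_b^-)\big|\ge(1-e^{-2\delta})\,|f(e^{\delta D_A}\pi_{A'\cup\{b\}})| .
$$

Iterating gives Eq. (12).

For small $c_n$, the operator $W$ is invertible, and Eqs. (11) and (12) give $|f(W\pi_a^+)|\ge\frac12\delta^{n-1}|f(\pi_A)|$. The ratio

$$
\varrho=f(W\pi_a^-)/f(W\pi_a^+)
$$

is therefore bounded and holomorphic in the strict $Y_j$.

Restrict it to the complex line $Y_j(z)=z\operatorname{Re}Y_j+i\operatorname{Im}Y_j$. It is meromorphic in $z$ and bounded for $\operatorname{Re}z>0$. For imaginary $z$ all fields are $\mathcal C$-invariant, so its numerator and denominator are complex conjugates. The Phragmén–Lindelöf principle gives $|\varrho|\le1$ at $z=1$.

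Thus $f(We^{hm_a})\ne0$ for $h>0$. Letting $h\to0$ completes the induction. ∎

By the Trotter formula, we may also include every time-ordered exponential of $-K+\sum J_e(s)m_am_b$ with continuous $J_e(s)\ge0$. Call a product of these and of the gates in Lemma 3 *admissible*. Adjoints of admissible operators are admissible.

### B. A product formula of arbitrary order

Product formulas with positive time steps cannot exceed second order in general [16]. The freedom to choose $B$ in Lemma 3 removes this obstruction.

Let $X$ be a periodic, finite-range, Hermitian interaction whose terms conserve number and are $\mathcal C$-invariant. We drop constants. Choose $r\ge2$ so that each term of $X$ lies in a connected set of at most $r$ modes. Choose an even period $\ell>r$, and let $L$ be a large multiple of $\ell$.

**Lemma 4.** *For small $\tau>0$ there is an admissible $C_\tau$ with*

$$
C_\tau=e^{-\tau H+\tau^rX}+O(\tau^{r+1})
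$$

*as a power series in $\tau$. It is a product of boundedly many time-ordered exponentials of finite-range interactions. These interactions are polynomials in $\tau$, vanish at $\tau=0$, and do not depend on $L$.*

*Proof.* A *term of size $n$* is a traceless, number-conserving, $\mathcal C$-invariant operator supported in a connected set of at most $n$ modes. Let $\mathfrak g_j$ be the real span of the $\ell$-periodic sums of terms of size $j+1$. Define $\mathfrak i_j$ in the same way with size $j$. Put

$$
\mathfrak g=\bigoplus_{j=1}^r\tau^j\mathfrak g_j,\qquad\mathfrak i=\bigoplus_{j=1}^r\tau^j\mathfrak i_j ,
$$

and discard powers above $\tau^r$. Terms that do not commute share a mode. Hence $\mathfrak g$ is a finite-dimensional nilpotent Lie algebra and $\mathfrak i$ is an ideal. We have $\tau H\in\mathfrak g$ and $\tau^rX\in\mathfrak i$. We calculate in the group $\exp\mathfrak g$.

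*Step 1: extracting Ising gates.* For an edge $e$, let $D_e$ be the sum of $m_am_b$ over its $\ell$-translates. Let $\mathfrak a_e\subset\mathfrak g$ be spanned by the terms whose supporting set contains a translate of $e$. This is an ideal.

Consider two overlapping such sets whose commutator survives the truncation. Their union is connected and has at most $r+1$ modes. Since $\ell>r$, both contain the same translate of $e$, so they share two modes. Therefore

$$
[\mathfrak a_e,\mathfrak a_e]\subset\mathfrak i . \tag{13}
$$

For continuous positive periodic couplings $J_e(s)$ on $[0,1]$, let $\mathcal U_J(s)$ solve

$$
\partial_s\mathcal U_J=\tau\Big(-K+\sum_eJ_e(s)D_e\Big)\mathcal U_J,\qquad\mathcal U_J(0)=1,
$$

where the sum runs over translation classes of edges. Put $\tilde D(s)=\mathcal U_J(s)^{-1}\tau D_e\,\mathcal U_J(s)\in\mathfrak a_e$.

The integrals $\int_0^1u(s)\tilde D(s)\,ds$, with $u$ real and continuous, form a finite-dimensional subspace. Its closure contains $\tilde D(0)=\tau D_e$. So some $u$ gives exactly $\tau D_e$.

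Define $J'$ by replacing $J_e(s)$ with $J_e(s)-\kappa_eu(s)$, choosing $\kappa_e>0$ small enough to keep it positive. By Eq. (13), time ordering in the interaction picture has no effect modulo $\mathfrak i$. Thus

$$
\mathcal U_J(1)\equiv\mathcal U_{J'}(1)\,e^{\tau\kappa_eD_e}\pmod{\mathfrak i}.
$$

Start from the constant couplings of $H$, and apply this once to each class of edges. We obtain positive couplings $J^*$ and some $R\in\mathfrak i$ with

$$
e^{-\tau H+\tau^rX}=\mathcal U_{J^*}(1)\;e^{\tau\sum_e\kappa_eD_e}\;e^{R}. \tag{14}
$$

*Step 2: absorbing $R$.* List the translation classes of connected sets $A$ with at most $r$ modes, and choose a spanning tree for each. Let $D_A$ now denote the periodic sum. For small fixed $\delta_0>0$,

$$
\sum_e\kappa_eD_e=D'+\delta_0\sum_AD_A,
$$

where $D'$ has nonnegative couplings.

We seek $B_A=\sum_{j=|A|}^r\tau^jB_{A,j}$, with $B_{A,j}$ a periodic sum of terms supported in translates of $A$, such that

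$$
\prod_A\big(e^{\tau\delta_0D_A}e^{B_A}\big)=\Big(\prod_Ae^{\tau\delta_0D_A}\Big)e^R .
$$

The left side always has this form, with some element of $\mathfrak i$ in place of $R$. Changing the $B_{A,j}$ leaves the lower orders of that element fixed. It changes the order $\tau^j$ by the sum of the changes, which can be any element of $\mathfrak i_j$. So we can solve successively for $j=1,\dots,r$.

Distinct translates of $A$ are disjoint. Each factor on the left is therefore a product of local gates $e^{\delta D_A}+O(\tau^{|A|})$, with $\delta=\delta_0\tau$. For small $\tau$, the error is below $c_{|A|}\delta^{|A|-1}$, so Lemma 3 applies. Substituting in Eq. (14) gives $C_\tau$. ∎

### C. Analyticity of the response

**Lemma 5.** *Let $X$ be as above, and let $O$ be a periodic, finite-range, Hermitian, number-conserving bilinear. There is a constant $c$, independent of $X$, such that*

$$
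s(h,\lambda)=\max_\omega\ \omega[X+h\mathcal M+\lambda O]
$$

*extends holomorphically from real arguments to $\operatorname{Re}h>c|\lambda|$. There it satisfies $\operatorname{Re}s\le s(0,0)+c(|h|+|\lambda|)$.*

*Proof.* Dropping a constant from $O$, define $Y$ by $\Gamma(Y)=e^{h\mathcal M+\lambda O}$. This is a strict field when $\operatorname{Re}h>c|\lambda|$. On that convex domain,

$$
Z(h,\lambda)=\operatorname{Tr}\big[C_\tau^\dagger\,\Gamma(2\tau^rY)\,C_\tau\big]^k\ne0 .
$$

Put $\beta=2k\tau$ and $\eta=\tau^{r-1}$. Hölder's inequality gives

$$
\log|Z(h,\lambda)|\le\log Z(0,0)+c\,\beta N\eta\,(|h|+|\lambda|). \tag{15}
$$

Now fix real $h,\lambda$. Let $H_\eta=H-\eta(X+h\mathcal M+\lambda O)$ and

$$
E(\tau)=\Gamma(\tau^rY)\,C_\tau\,e^{\tau H_\eta}.
$$

This is a time-ordered exponential with a finite-range generator of local strength $O(\tau)$. The commutator expansion converges for small complex times, uniformly in $L$: an $n$-fold commutator has at most $C^nn!$ terms, and time ordering supplies $1/n!$. Hence $\|E'E^{-1}\|\le CN$ on a complex disc in $\tau$ that is independent of $L$.

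By Lemma 4, $E=1+O(\tau^{r+1})$. The Schwarz lemma improves the bound to $CN|\tau|^r$, and integration gives

$$
\|E^{\pm1}\|\le e^{CN\tau^{r+1}} .
$$

Since $Z$ is the $2k$-th power of the Schatten $2k$-norm of $Ee^{-\tau H_\eta}$,

$$
\frac{\log Z(h,\lambda)}{\beta N}=\frac{\log\operatorname{Tr}e^{-\beta H_\eta}}{\beta N}+O(\eta\tau).
$$

Consider the holomorphic functions $(\beta N\eta)^{-1}\log[Z(h,\lambda)/Z(0,0)]$, with the branch that is real at real arguments. Their real parts are bounded above by Eq. (15), and they are bounded at real arguments. They therefore form a normal family.

Let $L\to\infty$, then $k\to\infty$ if $T=0$, and finally $\tau\to0$. For $T>0$, take this last limit along $\tau=\beta/2k$. By the second fact in Section II, the limit at real arguments is $s(h,\lambda)-s(0,0)$. ∎

### D. Proof of Theorem 2

Let $\mathcal M_{R,x}$ be the average of $\epsilon_y(n_y-1)$ over an $R\times R$ square at $x$. The interaction

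$$
X_R=-\sum_x\mathcal M_{R,x}^2
$$

is $\mathcal C$-invariant. By Lemma 5 with $\lambda=0$, the functions

$$
s_R(h)=\max_\omega\{h\,m(\omega)+\omega[X_R]\}
$$

form a normal family on $\operatorname{Re}h>0$. Let $s_\infty$ be a subsequential limit as $R\to\infty$.

Every equilibrium state has $\omega[X_R]\le-m(\omega)^2$ by the Schwarz inequality. For an ergodic state, $\omega[X_R]\to-m(\omega)^2$. Therefore, for every ergodic equilibrium state $\omega$ and every $h>0$,

$$
h\,m(\omega)-m(\omega)^2\ \le\ s_\infty(h)\ \le\ \max_{|u|\le m^*}(hu-u^2). \tag{16}
$$

Some ergodic state has $m(\omega)=m^*$. For $h\ge2m^*$, the two bounds then agree and give

$$
s_\infty(h)=hm^*-(m^*)^2 .
$$

By analyticity this holds for all $h>0$. Letting $h\to0$ in the lower bound of Eq. (16) gives $m(\omega)^2\ge(m^*)^2$. Thus every ergodic equilibrium state has $m(\omega)=\pm m^*$.

Now use Lemma 5 with $X=0$ and $h=1$. The maximum is attained at ergodic states, whose order parameter is $\pm m^*$. For small real $\lambda$ we therefore have

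$$
s(1,\lambda)=m^*+\max_{\omega:\ m(\omega)=m^*}\lambda\,\omega[O].
$$

Differentiability at $\lambda=0$ forces $\omega[O]$ to be the same in all these states. Since $O$ and its period are arbitrary, their one-particle density matrices coincide. ∎

## V. Connections to Experiments

For $V>0$, site-resolved imaging of a pure periodic phase can find only the mean density pattern of Eq. (3). It has equal orbital populations and at most one Bragg wave vector, $(\pi,\pi)$. Measurements of bond kinetic energy can show no dimerization or nematicity. The uniform and checkerboard states cannot coexist at any parameter values. The free energy is also differentiable in $t$ and $\alpha$, because all equilibrium states have the same kinetic energy.

Theorem 1 also covers neutral atoms with $V=0$ and $\alpha^2\ne1$. Their pair momentum distribution has no condensate peak at any wave vector, even at zero temperature. This holds for on-site, $p$-wave and $d$-wave pairs. Spontaneous currents and $p_x\pm ip_y$ orbital order are excluded as well. A search for the supersolid must therefore leave the particle–hole symmetric model, for example by doping.

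## VI. Conclusions

We have shown that the canted phase proposed in Ref. [1] does not occur in the half-filled particle Hamiltonian at any coupling or temperature, except possibly at $V=0$, $\alpha=\pm1$. For $V>0$, the pure periodic phases are uniform or checkerboard at the level of all one-particle observables, with a single value of $|m|$ at each point of the phase diagram.

Several questions remain open. We have not located the boundary of the region $m^*>0$, which includes low temperatures at weak tunneling relative to $V$ [4], or proved that $m^*$ is continuous there. Theorem 1 does not exclude algebraically decaying pair correlations. Theorem 2 requires $V>0$, and it does not assert uniqueness of higher correlation functions.
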